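\documentclass[11pt]{amsart}
\usepackage{geometry,enumerate,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Y}{\mathcal Y}
\newcommand{\X}{\mathcal X}
\newcommand{\Cl}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\rr}{\mathsf r}
\newcommand{\RR}{\mathsf R}
\newcommand{\Ant}{\mathsf S}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}

\title[Hopf algebras of subword complexes and clusters]{Hopf algebras of subword complexes and clusters\\ in arbitrary Coxeter type}
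\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the primitive elements and the antipode of the Bergeron--Ceballos Hopf algebra of subword complexes in all types. Among the irreducible finite types, their antipode formula by acyclic orientations holds exactly in types $A_n$ and $I_2(2k+1)$. The correct formula is cancellation free exactly outside $H_4$, $E_7$, $E_8$ and $D_n$ with $n\ge8$, and we give its coefficients in closed form in the classical types. We construct a second Hopf algebra of subword complexes, in which the formula by acyclic orientations holds for every Coxeter group. Finally, we extend the Hopf algebra of $c$-clusters from finite type to all Coxeter groups of finite rank, and to all pairs of seeds in skew-symmetrizable cluster algebras.
\end{abstract}

\maketitle

\section{Introduction}

The subword complexes of Knutson and Miller~\cite{KM} record the reduced expressions of an element of a Coxeter group inside a fixed word. They include the cluster complexes of finite type~\cite{CLS}, and much of their geometry is governed by the configuration of roots attached to a facet~\cite{CLS,PS}.

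Bergeron and Ceballos~\cite{BC} used the flats of this configuration to define a Hopf algebra $\Y$ on facets of subword complexes. They stated a cancellation free formula for its antipode in terms of acyclic orientations, and proved that the $c$-clusters of finite type span a sub-Hopf algebra $\Cl$. They asked for the primitive elements of $\Y$ \cite[Remark~4.8]{BC} and for an extension of $\Cl$ to acyclic cluster algebras of infinite type \cite[Remark~5.5]{BC}. The closest later work we know is that of Gorsky and Li~\cite{GL}, who realize $\Y$ as a dual Hall algebra.

This paper answers both questions and settles the range of the antipode formula in finite type. In infinite type the root system must be kept as part of the data (Example~\ref{ex:affine}). With this convention, $\Y$ is a polynomial algebra on explicit primitive elements, over any commutative ring (Theorems~\ref{thm:prim} and~\ref{thm:antipode}). The coefficients of its antipode are values at $-1$ of chromatic polynomials of hypergraphs, which we evaluate in the classical types (Theorem~\ref{thm:classical}). Graphs do not suffice, because a sum of orthogonal flats may contain new roots. As a result, the formula of \cite[Theorem~4.6]{BC} fails in every irreducible finite type other than $A_n$ and $I_2(2k+1)$. The correct formula is cancellation free precisely outside $H_4$, $E_7$, $E_8$ and $D_n$ with $n\geq 8$ (Theorem~\ref{thm:range}). We do not obtain such a classification for infinite groups.

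These exceptions disappear if one restricts to the subgroups generated by subsets of the root configuration. This gives a Hopf algebra $\X$, covering all subword complexes of all Coxeter groups, whose antipode is always cancellation free and counts acyclic orientations (Theorem~\ref{thm:X} and Corollary~\ref{cor:graph}). It receives a morphism from $\Y$ that is injective on $\Cl$. The same restriction yields a Hopf algebra of $c$-clusters for arbitrary Coxeter groups of finite rank (Theorem~\ref{thm:clusters}), which is tied to subword complexes through sortable elements (Theorem~\ref{thm:sortable}). For cluster algebras, even acyclicity can be dropped (Theorem~\ref{thm:seeds}).

Several ingredients come from earlier work. The formal arguments for primitive elements and antipodes adapt those known for graphs and Hopf monoids~\cite{Sch,AM,HM}. In particular, the role of hypergraphs in antipodes was found by Benedetti and Bergeron~\cite{BB}. Our definition of $c$-clusters is the criterion of Speyer and Thomas~\cite{ST}. Their restriction rests on a theorem of Wegener~\cite{We}, and the restriction of arbitrary seeds rests on the Bongartz completion of Cao, Gyoda and Yurikusa~\cite{CGY}.

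Section~\ref{sec:subword} treats the restriction of subword complexes. Section~\ref{sec:Hopf} constructs the two Hopf algebras and their primitive elements, Section~\ref{sec:antipode} studies the antipode, and Section~\ref{sec:clusters} deals with clusters. Appendix~\ref{app} proves Wegener's theorem in the form we use. References to~\cite{BC} follow the arXiv version.

\section{Subword complexes}\label{sec:subword}

Let $\Omega=\{2\cos(\pi/m):m\ge2\}\cup[2,\infty)$. Let $V$ be a finite dimensional real vector space with a symmetric bilinear form. Let $\Pi$ be a spanning set such that $(\alpha,\alpha)=2$ and $-(\alpha,\alpha')\in\Omega$ for distinct $\alpha,\alpha'\in\Pi$, and no nontrivial nonnegative combination of $\Pi$ vanishes. The reflections $s_\alpha(x)=x-(x,\alpha)\alpha$ for $\alpha\in\Pi$ generate a Coxeter group $W$ with \emph{root system} $\Phi=W\Pi=\Phi^+\sqcup\Phi^-$. We allow $\Pi$ to be infinite or linearly dependent. Every Coxeter group of finite rank arises in this way.

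For $U\subseteq\Phi$, let $W_U$ be generated by the reflections in $U$, and call $\Phi_U=W_UU$ the \emph{subsystem} generated by $U$. We use the following results of Dyer~\cite{Dy}; see \cite[Section~3]{BD} for this generality. The set $\Phi_U$ consists of all roots whose reflections lie in $W_U$. It is a root system in its span, with positive roots $\Phi_U\cap\Phi^+$. Its set $\Pi_U$ of simple roots is the unique set of positive roots that generates $\Phi_U$ and has pairwise products in $-\Omega$. Note that $\Phi\cap F$ is a subsystem for every subspace $F$.

\subsection{Root function}
Let $Q=(q_1,\dots,q_r)$ be a word in the simple reflections and $\pi\in W$. The facets of the \emph{subword complex} $\SC(Q,\pi)$ are the sets $I\subseteq[r]$ whose complements are reduced words for $\pi$. For a facet $I$, we call $\psi=(\Phi,Q,\pi,I)$ a \emph{tuple} of type $\Phi$. Its \emph{root function} is
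\[
\rr(I,j)=\sigma_j(\alpha_{q_j}),\qquad \sigma_j=\prod_{i<j,\ i\notin I}q_i .
\]
The \emph{root list} is $(\rr(I,1),\dots,\rr(I,r))$, with the positions in $I$ marked. Given $\Phi$, it determines $\psi$. The marked entries form the \emph{root configuration} $\RR(I)$. The unmarked entries enumerate $\inv(\pi)=\Phi^+\cap\pi\Phi^-$, and every negative entry lies in $-\inv(\pi)$.

A position $i\in I$ can be \emph{flipped} to $i'\notin I$ exactly when $\rr(I,i')=\pm\rr(I,i)$. The flip multiplies $\sigma_j$ on the left by $s_{\rr(I,i)}$ for $\min(i,i')<j\le\max(i,i')$ and fixes the other $\sigma_j$. Any two facets are connected by flips; see~\cite{KM,CLS} and \cite[Lemma~2.6]{BC}.

A \emph{commutation} exchanges two consecutive, distinct, commuting letters together with their marks. Since $(\rr(I,j),\rr(I,j+1))=\pm(\alpha_{q_j},\alpha_{q_{j+1}})$, this amounts to exchanging two consecutive orthogonal entries of the root list.

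\subsection{Restriction to a subsystem}
We need the decomposition theorem \cite[Theorem~2.11]{BC} for arbitrary subsystems; compare \cite[Appendix~A]{BC}.

\begin{theorem}\label{thm:restrict}
Let $\Phi'$ be a subsystem. The entries of the root list of $\psi$ that lie in $\Phi'$ form the root list of a tuple $\psi|\Phi'$ of type $\Phi'$. Flipping a position whose root lies in $\Phi'$ changes neither the retained positions nor the word and element of $\psi|\Phi'$, and acts on $\psi|\Phi'$ as a flip. If $\RR(I)\subseteq\Phi'$, the subword complexes of $\psi$ and $\psi|\Phi'$ are isomorphic.
\end{theorem}

\begin{proof}
Let $W'$ be the group of $\Phi'$. Each coset $W'w$ has a unique element $m$ with $\Phi'\cap m\Phi^+=\Phi'^+$, namely its shortest one. Write $\sigma_j=u_jm_j$ accordingly and put $\gamma_j=m_j\alpha_{q_j}$. Then $\rr(I,j)=u_j\gamma_j$, so $j$ is retained exactly when $\gamma_j\in\Phi'$.

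If $\gamma_j\notin\Phi'$, then $m_jq_j$ is again a shortest representative, so $u_{j+1}=u_j$. If $\gamma_j\in\Phi'$, then $s_{\gamma_j}=m_jq_jm_j^{-1}$ permutes $\Phi'^+\smallsetminus\{\gamma_j\}$, so $\gamma_j$ is simple in $\Phi'$. In this case $u_{j+1}$ equals $u_j$ for $j\in I$ and $u_js_{\gamma_j}$ for $j\notin I$. The word formed by these $s_{\gamma_j}$ therefore has the required root list. Its unmarked letters form a reduced word because their roots are positive.

A flip at a root of $\Phi'$ preserves the cosets $W'\sigma_j$, hence all $\gamma_j$, and the criterion for such a flip is the same in both root lists. If $\RR(I)\subseteq\Phi'$, this inclusion persists under flips, and the last assertion follows by connectivity.
\end{proof}

\begin{example}\label{ex:affine}
Take $\Phi$ of type $\tilde A_3$, with $\alpha_1,\dots,\alpha_4$ in cyclic order and $\delta=\alpha_1+\dots+\alpha_4$. For $Q=(s_1,s_2,s_3,s_4,s_2,s_3)$, $\pi=s_2s_3$ and $I=\{1,4,5,6\}$, the root configuration is the basis
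\[
\RR(I)=(\alpha_1,\ \delta-\alpha_1,\ \alpha_3,\ -\alpha_2-\alpha_3).
\]
The first three roots generate a subsystem of type $\tilde A_1\times A_1$. Their span, however, meets $\Phi$ in a subsystem of type $\tilde A_1\times\tilde A_1$, with the four simple roots $\alpha_1,\delta-\alpha_1,\alpha_3,\delta-\alpha_3$. So the coproduct of~\cite{BC} sends this tuple of rank $4$ to a sum containing a term of ranks $(4,1)$. For this reason we keep the root system as part of a tuple and grade by dimension.
\end{example}

\section{Two Hopf algebras of subword complexes}\label{sec:Hopf}

We work over a commutative ring $k$. Statements about signs, or about the failure of a formula, refer to $k=\Z$.

\subsection{Multiplication and comultiplication}
Consider a class of objects $\psi$, each carrying a finite list $R_\psi$ of nonzero vectors that spans a space $V_\psi$. A \emph{flat} is a subspace spanned by a sublist. Suppose that the following are given, compatibly with isomorphisms:
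\begin{itemize}
\item a \emph{restriction} $\psi_F$ with list $R_\psi\cap F$, for each flat $F$;
\item a \emph{product} $\psi\psi'$ with list $R_\psi\sqcup R_{\psi'}$ in $V_\psi\oplus V_{\psi'}$;
\item a direct sum decomposition of $V_\psi$ into nonzero flats, the \emph{components} of $\psi$.
\end{itemize}

\begin{definition}
These data form a \emph{restriction family} if the isomorphism classes form a commutative monoid, whose unit is the only class with $V_\psi=0$, and
\begin{enumerate}[(F1)]
\item $\psi_{V_\psi}\cong\psi$, and $(\psi_F)_G\cong\psi_G$ for flats $G\subseteq F$;
\item $(\psi\psi')_{F\oplus F'}\cong\psi_F\,\psi'_{F'}$;
\item $\psi$ is isomorphic to the product of its restrictions to its components, and the components of $\psi\psi'$ are those of $\psi$ together with those of $\psi'$.
\end{enumerate}
The family is \emph{graphical} if each $R_\psi$ is a basis and is the vertex set of a graph $G_\psi$, restrictions carry the induced subgraphs, and the components are spanned by those of $G_\psi$.
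\end{definition}

\begin{proposition}\label{prop:Hopf}
The free $k$-module on the classes of a restriction family, graded by $\dim V_\psi$, is a connected commutative and cocommutative Hopf algebra with
\[
\Delta(\psi)=\sum_{F\oplus G=V_\psi}\psi_F\otimes\psi_G,
\]
where $F$ and $G$ run over flats.
\end{proposition}

\begin{proof}
This is the argument of \cite[Section~3]{BC}. Sums of flats are flats, so by (F1) both iterates of $\Delta$ are the sum over decompositions into three flats. The flats of $\psi\psi'$ are the spaces $F\oplus F'$, so $\Delta$ is multiplicative by (F2). A connected graded bialgebra has an antipode.
\end{proof}

Call $\psi$ \emph{connected} if it has one component, and call a flat $F$ connected if $\psi_F$ is. By (F2) and (F3), components are connected and the monoid of classes is free commutative on the connected ones. Let $\D(\psi)$ be the set of unordered direct sum decompositions $\K$ of $V_\psi$ into connected flats, and put $\psi_\K=\prod_{K\in\K}\psi_K$.

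\subsection{The Hopf algebra $\Y$}
Take the tuples for which $\RR(I)$ spans $V$, up to commutations and isometries matching the simple roots. Put $R_\psi=\RR(I)$ and $\psi_F=\psi|(\Phi\cap F)$. The product is the orthogonal sum of the root systems, with the root lists concatenated. Since restriction is passage to a sublist, it respects commutations and satisfies (F1) and (F2).

Consider the direct sum decompositions of $V$ in which every root lies in a summand. Any two have a common refinement, because $\Phi$ spans $V$. The components are the summands of the finest one. They are flats, because $\RR(I)$ spans $V$. They are orthogonal, since otherwise some root $s_\beta\gamma$ would lie in no summand. Commutations therefore sort the root list by components, which gives (F3).

We denote the resulting Hopf algebra by $\Y$. On tuples of finite type it is exactly that of~\cite{BC}.

\subsection{The Hopf algebra $\X$}
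For a tuple $\psi$ and $U\subseteq I$, let $\Phi_U$ be generated by the roots at the positions in $U$. Let $\psi[U]$ be obtained by deleting the positions in $I\smallsetminus U$ and then restricting to $\Phi_U$. By Theorem~\ref{thm:restrict}, its subword complex is the link of $I\smallsetminus U$. Call a tuple \emph{generating} if $\RR(I)$ generates $\Phi$. Every facet of every subword complex is represented by a generating tuple, namely $\psi[I]$.

We take generating tuples up to commutations and bijections of simple roots that preserve the products $(\alpha,\alpha')$. Thus linear relations among simple roots are forgotten. Such a bijection identifies the Coxeter systems, so it extends to a bijection of roots preserving signs and products. Let $R_\psi$ be the standard basis of $\R^I$, and let $G_\psi$ join two positions of $I$ when their roots are not orthogonal.

\begin{theorem}\label{thm:X}
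The generating tuples of all types form a graphical family. They span a Hopf algebra $\X$ with $\Delta(\psi)=\sum_{U\subseteq I}\psi[U]\otimes\psi[I\smallsetminus U]$. There is a morphism of graded Hopf algebras
\[
\theta\colon\Y\to\X,\qquad \theta(\psi)=\sum_{B}\psi[B],
\]
where $B$ runs over the subsets of $I$ whose roots form a basis of $V$.
\end{theorem}

\begin{proof}
Again (F1) and (F2) hold because restriction is passage to a sublist. If $I=U\sqcup U'$ with no edges between the two parts, then $\Phi=W\RR(I)$ is the orthogonal union of $\Phi_U$ and $\Phi_{U'}$. Hence $\Pi=\Pi_U\sqcup\Pi_{U'}$, and $\psi\cong\psi[U]\,\psi[U']$ after commutations. This proves (F3).

The map $\theta$ is multiplicative, since a basis for a product is a pair of bases. A basis $B$ together with a subset $U\subseteq B$ is the same as a pair of complementary flats with a basis of each. So $\theta$ respects $\Delta$.
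\end{proof}

\subsection{Primitive elements}
In any restriction family, define $P_\psi$ for connected $\psi$, by induction on the degree, through
\begin{equation}\label{eq:prim}
\psi=\sum_{\K\in\D(\psi)}\ \prod_{K\in\K}P_{\psi_K}.
\end{equation}

\begin{theorem}\label{thm:prim}
The Hopf algebra of a restriction family, and in particular $\Y$, is the polynomial algebra on the $P_\psi$, and these elements are primitive. Over a field, the Lie algebra of primitive elements is abelian. It has the basis $\{P_\psi\}$ in characteristic zero and the basis $\{P_\psi^{\,p^j}:j\ge0\}$ in characteristic $p$.
\end{theorem}

\begin{proof}
The difference $\psi-P_\psi$ is a polynomial in generators of lower degree, so the $P_\psi$ are free generators. A connected flat of a product lies in one factor, so \eqref{eq:prim} holds for every $\psi$, connected or not. Substituting it in the definition of $\Delta$ gives
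\[
\Delta(\psi)=\sum_{\K\in\D(\psi)}\ \prod_{K\in\K}(P_{\psi_K}\otimes1+1\otimes P_{\psi_K}).
\]
For connected $\psi$, compare this with $\Delta$ applied to~\eqref{eq:prim}. The terms with $|\K|>1$ agree by induction, so $P_\psi$ is primitive. The primitive elements are thus the additive polynomials in the $P_\psi$, which have the stated bases.
\end{proof}

\section{Antipode}\label{sec:antipode}

\subsection{A formula in all types}
Let $\K\in\D(\psi)$. Call a subset of $\K$ \emph{split} if it is the set of components of the restriction of $\psi$ to its sum. Let $\chi_\K(t)$ count the colorings of $\K$ with $t$ colors in which every color class is split. It is an integer combination of falling factorials, hence lies in $\Z[t]$.

\begin{theorem}\label{thm:antipode}
In any restriction family the antipode, and the primitive generators for connected $\psi$, are given by
\begin{equation}\label{eq:antipode}
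\Ant(\psi)=\sum_{\K\in\D(\psi)}\chi_\K(-1)\,\psi_\K,\qquad P_\psi=\sum_{\K\in\D(\psi)}\chi_\K'(0)\,\psi_\K .
\end{equation}
\end{theorem}

\begin{proof}
It suffices to work over $\Z$. For $t\ge1$, the convolution power $\id^{*t}(\psi)$ is the sum of $\psi_{F_1}\cdots\psi_{F_t}$ over all decompositions $V_\psi=F_1\oplus\dots\oplus F_t$ into flats. Breaking each $F_i$ into the components of $\psi_{F_i}$ gives
\[
\id^{*t}(\psi)=\sum_\K\chi_\K(t)\,\psi_\K .
\]
For all $t\in\Z$, the left side equals the finite sum $\sum_j\binom tj(\id-u\epsilon)^{*j}(\psi)$, where $u$ and $\epsilon$ are the unit and counit. It is therefore polynomial in $t$, and we may put $t=-1$. Moreover, $\id^{*t}$ is multiplicative and multiplies primitive elements by $t$. By~\eqref{eq:prim}, the coefficient of $t$ in $\id^{*t}(\psi)$ is $P_\psi$.
\end{proof}

Write $a(G)$ for the number of acyclic orientations of a graph $G$. If $G$ has $\ell$ vertices, its chromatic polynomial satisfies $\chi_G(-1)=(-1)^\ell a(G)$ by Stanley's theorem~\cite{St}.

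\begin{corollary}\label{cor:graph}
In $\X$, and in every graphical family, the antipode has the cancellation free expression
\[
\Ant(\psi)=\sum_{\K}(-1)^{|\K|}\,a(G_\psi/\K)\,\psi_\K .
\]
Here $\K$ runs over the partitions of $G_\psi$ into connected induced subgraphs, and $G_\psi/\K$ is the simple graph obtained by contracting them.
\end{corollary}

\begin{proof}
The split sets are the independent sets of $G_\psi/\K$. There is no cancellation because $|\K|$ is the number of components of $\psi_\K$.
\end{proof}

For the rest of this section we work in $\Y$. There, a subset of $\K$ is split exactly when every root in its sum lies in one of its members. Call the minimal subsets that are not split the \emph{edges} of $\K$. Then $\chi_\K(t)$ counts the colorings with no monochromatic edge. In finite type, a flat $K$ is connected exactly when the parabolic subsystem $\Phi\cap K$ is irreducible.

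\subsection{The classical types}
Realize $A_{n-1}$, $B_n$ and $D_n$ in $\R^n$ as usual, up to the lengths of the roots. A connected flat with support $N\subseteq[n]$ is either a hyperplane $\sum_{i\in N}\pm x_i=0$ of $\R^N$, or is \emph{full}, that is, equal to $\R^N$. Full flats occur in type $B$, and in type $D$ for $|N|\ge3$. A \emph{digon} on $\{i,j\}$ is the pair of lines spanned by $e_i-e_j$ and $e_i+e_j$.

For $\K\in\D(\psi)$, let $\Gamma$ be the bipartite graph joining each member of $\K$ to the coordinates in its support. Let $d_v$ be the degree of the coordinate $v$, let $2g_1,\dots,2g_m$ be the lengths of the cycles of $\Gamma$, and let $f$ be the number of full members of $\K$.

\begin{theorem}\label{thm:classical}
In the classical types,
\[
\chi_\K(-1)=(-1)^{|\K|}\ \Theta\ \prod_{v=1}^n d_v!\ \prod_{i=1}^m\bigl(1-2^{1-g_i}\bigr).
\]
In type $A$ we have $\Theta=1$ and $m=0$. In type $B$ we have $\Theta=f!$. In type $D$,
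\[
\Theta=\sum_{M}(f+|M|)!\prod_{\{i,j\}\in M}\frac{-2}{d_id_j},
\]
where $M$ runs over all sets of digons contained in $\K$.
\end{theorem}

\begin{proof}
In types $B$ and $D$, consider a component of $\Gamma$ with coordinate set $N$, with $e$ incidences, and with $b$ flats of which $f_0$ are full. Counting dimensions gives $|N|=e-b+f_0$, so the component has cycle rank $1-f_0$. It is therefore a tree with one full flat, or it has one cycle and no full flat. Its \emph{core} is the full flat, or the set of flats on the cycle. In type $A$ the same count shows that $\Gamma$ is a tree, and we take any one flat as its core.

Two members of $\K$ with overlapping supports are orthogonal only if they form a digon. Hence, in types $A$ and $B$, a subset of $\K$ is split exactly when its supports are disjoint and it has at most one full member. In type $D$, it is split exactly when its supports are disjoint except within digons, and its numbers of full members and of digons add up to at most one.

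We color the cores first and then move outwards in $\Gamma$. In each factor we put $t=-1$ and remove one sign for every flat being colored; we denote this by an arrow. Suppose first that no digon is monochromatic. The factors are:
\[
\begin{array}{lll}
\text{the core in type $A$:}& t&\to\ 1,\\
\text{the full flats:}& t(t-1)\cdots(t-f+1)&\to\ f!,\\
\text{a cycle with $g$ flats:}&(t-1)^g+(-1)^g(t-1)&\to\ 2^g-2,\\
\text{a coordinate $v$ on a cycle:}&(t-2)\cdots(t-d_v+1)&\to\ d_v!/2,\\
\text{any other coordinate $v$:}&(t-1)\cdots(t-d_v+1)&\to\ d_v!.
\end{array}
\]
This proves the formula in types $A$ and $B$. In type $D$, let $M$ be the set of monochromatic digons. These digons and the full flats receive $f+|M|$ distinct colors, which contributes $(-1)^{|M|}(f+|M|)!$. A coordinate $v$ of such a digon contributes $(t-1)\cdots(t-d_v+2)\to(d_v-1)!$. So the factor $d_i!\,d_j!/2$ of the digon is multiplied by $2/(d_id_j)$. Summing over $M$ finishes the proof.
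\end{proof}

\subsection{The exact range in finite type}
Let $N_\K$ be the graph on $\K$ that joins non-orthogonal flats. In our notation, \cite[Theorem~4.6]{BC} asserts that
\begin{equation}\label{eq:BC}
\Ant(\psi)=\sum_{\K\in\D(\psi)}(-1)^{|\K|}a(N_\K)\,\psi_\K .
\end{equation}
We call a formula cancellation free if no basis element occurs in it with both signs.

\begin{theorem}\label{thm:range}
Let $\Phi$ be finite, and consider the tuples of $\Y$ whose type is $\Phi$ or a parabolic subsystem of $\Phi$.
\begin{enumerate}[(i)]
\item Formula~\eqref{eq:BC} holds for all these tuples if and only if every irreducible factor of $\Phi$ has type $A_n$ or $I_2(2k+1)$.
\item The antipode formula~\eqref{eq:antipode} is cancellation free for all these tuples if and only if no factor of $\Phi$ has type $H_4$, $E_7$, $E_8$ or $D_n$ with $n\ge8$. In that case $(-1)^{|\K|}\chi_\K(-1)\ge0$ for all $\K$.
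\end{enumerate}
\end{theorem}

\begin{proof}
All coefficients are multiplicative over irreducible factors. Every set of positive roots is a root configuration: in a reduced word for the longest element $w_\circ$, double the letters that have these roots as inversions and mark the first copies. In such a \emph{doubled tuple}, all one dimensional flats have the same restriction $x$.

(i) In types $A_n$ and $I_2(2k+1)$, pairwise orthogonal connected flats form a split set. So $\chi_\K=\chi_{N_\K}$, and \eqref{eq:BC} holds. Every other irreducible type has a parabolic subsystem of type $I_2(2k)$ with $k\ge2$, $H_3$ or $D_4$, of rank $\ell=2,3,4$ respectively. This subsystem has a basis of orthogonal roots such that no proper subset spans further roots. For the doubled tuple of this basis, the decomposition into lines has $\chi_\K=t^\ell-t$. Thus
\[
\Ant(\psi)=-\psi+\bigl(1+(-1)^\ell\bigr)x^\ell,
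\]
whereas \eqref{eq:BC} gives $-\psi+(-1)^\ell x^\ell$.

(ii) The inequality excludes cancellation, as in Corollary~\ref{cor:graph}. We first prove it in the allowed types.

\emph{Classical types.} Types $A$ and $B$ follow from Theorem~\ref{thm:classical}. In $D_n$ with $n\le7$, a decomposition with $q$ digons has $3f+2q\le7$. The expression $\Theta$ is affine in each of the numbers $2/(d_id_j)\in[0,\frac12]$, so it suffices to evaluate it when $q'\le q$ of them equal $\frac12$ and the others vanish. For $f=0$ and $q'=0,1,2,3$ the values are $1,\frac12,\frac12,\frac14$. For $f=1$ and $q'=0,1,2$ they are $1,0,\frac12$. For $f=2$ and $q'=0$ the value is $2$.

\emph{Types $I_2(m)$, $H_3$, $F_4$ and $E_6$.} Call an edge \emph{large} if it has at least three members, and let $G$ be the graph formed by the other edges. Without large edges, $\chi_\K=\chi_G$. With exactly one large edge $e$, we have $\chi_\K=\chi_G-\chi_{G/e}$, where $G/e$ identifies the members of $e$. Acyclic orientations of $G/e$ lift injectively to $G$, so $a(G/e)\le a(G)$ and the inequality holds. It remains to exclude two large edges.

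This is clear in rank at most three. In $F_4$, two large edges would force an edge consisting of three orthogonal lines. Two of the three roots would be both long or both short, and such a pair spans a subsystem $B_2$. This contradicts the minimality of the edge.

In $E_6$, the members of a large edge are orthogonal, and by minimality a new root in their sum projects nontrivially to each of them. So they form a subsystem of full rank in an irreducible parabolic subsystem. By the description of split sets in types $A$ and $D$, and since the proper subsystems of full rank in $E_6$ are $A_5+A_1$ and $3A_2$, the edge has type $4A_1$, $A_3+2A_1$ or $3A_2$. Two large edges of different types, or two of type $3A_2$, need more than six dimensions. Two edges of type $A_3+2A_1$ must share their $A_3$. They then coincide, since the roots orthogonal to $A_3$ form $2A_1$. Two edges of type $4A_1$ share at least two lines, and the roots orthogonal to these form $A_3$. Two distinct orthogonal pairs of lines in $A_3$ are disjoint, so they would give four independent lines in dimension three.

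\emph{The excluded types.} Each has a parabolic subsystem $H_4$, $E_7$ or $D_8$. In it, take the doubled tuple with $\RR(I)=\Phi^+$.

In $H_4$, take four orthogonal roots. Any two span $2A_1$ and any three span $H_3$, so
\[
\chi_\K(t)=t^4-4t(t-1)-t,\qquad\chi_\K(-1)=-6 .
\]
The decomposition into the lines of the simple roots contributes $+8$ to the same basis element $x^4$.

Up to scaling, the roots of $E_7$ are the $\pm2e_i$ and the vectors with entries $\pm1$ supported on the complement of a line of the Fano plane. For the seven coordinate axes, the edges are these seven complements. Every set of at least five axes contains an edge, and at most one color class can contain one. Hence
\[
\chi_\K(t)=t^7-t\bigl(7(t-1)^3+21(t-1)^2+7(t-1)+1\bigr),\qquad\chi_\K(-1)=14 .
\]
The simple roots contribute $-64$ to the same element $x^7$.

In $D_8$, take the full flats on $\{1,2,3\}$ and $\{4,5,6\}$. With the digon on $\{7,8\}$, Theorem~\ref{thm:classical} gives the coefficient $-2$. With the lines of $e_6-e_7$ and $e_7-e_8$ instead, it gives $+8$, and the basis element is the same.
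\end{proof}

\section{Hopf algebra of $c$-clusters of arbitrary type}\label{sec:clusters}

In this section $\Pi=\{\alpha_1,\dots,\alpha_n\}$ is a basis of $V$, the group $W$ may be infinite, and $c=s_1\cdots s_n$.

\subsection{$c$-clusters}
A \emph{$c$-sequence} is a sequence of roots $(\beta_1,\dots,\beta_n)$ with $s_{\beta_1}\cdots s_{\beta_n}=c$. By \emph{Hurwitz moves} we mean the replacement of consecutive entries $(\beta,\gamma)$ by $(\gamma,s_\gamma\beta)$, its inverse, and changes of sign. All $c$-sequences are connected by Hurwitz moves \cite[Theorem~1.4]{IS}. In particular, each is a basis of $V$ that generates $\Phi$.

The \emph{Euler form} is the bilinear form $E_c$ with $E_c(x,y)+E_c(y,x)=(x,y)$ and $E_c(\alpha_i,\alpha_j)=0$ for $i<j$. It determines $c$. Hurwitz moves preserve this vanishing condition, so every $c$-sequence satisfies
\begin{equation}\label{eq:Euler}
E_c(\beta_i,\beta_j)=0\quad\text{and}\quad E_c(\beta_j,\beta_i)=(\beta_i,\beta_j)\qquad\text{for }i<j .
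\end{equation}

\begin{definition}
A \emph{$c$-cluster} is a set $T$ of roots that can be listed as a $c$-sequence with the positive roots first, and in which $(\beta,\gamma)\le0$ for distinct roots of the same sign.
\end{definition}

Suppose that a seed has an acyclic skew-symmetrizable exchange matrix $(b_{ij})$, with $b_{ij}\ge0$ for $i<j$, and put $(\alpha_i,\alpha_j)=-\sqrt{|b_{ij}b_{ji}|}$ for $i\ne j$. Speyer and Thomas~\cite{ST} proved that the $c$-clusters are then exactly the sets of $\mathbf c$-vectors of the seeds of its cluster algebra, up to rescaling the roots.

The next statement is Wegener's theorem that prefixes of Coxeter elements are Coxeter elements~\cite{We}; see~\cite{HK} for the crystallographic case. We need it for the simple system $\Pi_U$, and prove this form in Appendix~\ref{app}.

\begin{theorem}\label{thm:prefix}
Hurwitz moves transform any subsequence $U$ of a $c$-sequence into an ordering of $\Pi_U$.
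\end{theorem}

Let $U$ be a subset of a $c$-cluster. The product $c_U$ of its reflections, in the listed order, is therefore a Coxeter element of $W_U$, and $U$ is a $c_U$-cluster of $\Phi_U$. By~\eqref{eq:Euler}, $E_{c_U}$ is the restriction of $E_c$. So $c_U$ depends only on $c$ and $\Phi_U$.

\subsection{Hopf structure}
We take triples $(\Phi,c,T)$, with $T$ a $c$-cluster, up to isomorphism. They are multiplied by orthogonal sum. The graph of a triple joins the non-orthogonal roots of $T$.

\begin{theorem}\label{thm:clusters}
The triples $(\Phi,c,T)$ of all types form a graphical family. They span a Hopf algebra $\Cl^\infty$ with
\[
\Delta(\Phi,c,T)=\sum_{U\sqcup U'=T}(\Phi_U,c_U,U)\otimes(\Phi_{U'},c_{U'},U').
\]
Its primitive elements and its cancellation free antipode are given by Theorem~\ref{thm:prim} and Corollary~\ref{cor:graph}. The triples of finite type span a copy of the Hopf algebra $\Cl$ of~\cite{BC}.
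\end{theorem}

\begin{proof}
Axioms (F1) and (F2) hold because $c_U$ is determined by restricting the Euler form. If $T$ is the orthogonal union of $U$ and $U'$, then $\Phi=WT$ is the orthogonal union of $\Phi_U$ and $\Phi_{U'}$, and $c=c_Uc_{U'}$. This gives (F3). The last assertion is part of Corollary~\ref{cor:sortable} below.
\end{proof}

To connect $\Cl^\infty$ with subword complexes, we recall sortable elements from~\cite{RS}. Write $c=sc'$ with $s=s_1$, and put $\tilde c=c's$ and $\alpha=\alpha_1$. Let $\Phi'$ and $W'$ be the subsystem and subgroup generated by $\Pi\smallsetminus\{\alpha\}$. The \emph{$c$-sortable} elements $w$ and their \emph{sorting words} $w(c)$ are defined recursively, starting from the identity with the empty word, by two alternatives:
\begin{itemize}
\item $w\in W'$ is $c'$-sortable, and $w(c)=w(c')$;
\item $\tilde w=sw$ is shorter than $w$ and $\tilde c$-sortable, and $w(c)=s\,\tilde w(\tilde c)$.
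\end{itemize}
Up to commutations, this does not depend on the reduced word chosen for $c$. A tuple is \emph{sortable} if it has the form $(\Phi,c\,w(c),w,I)$ with $w$ $c$-sortable. In finite type $w_\circ$ is $c$-sortable, and $\Cl\subset\Y$ is by definition spanned by the sortable tuples with $w=w_\circ$.

\begin{theorem}\label{thm:sortable}
Let $w$ be $c$-sortable, in a finite or infinite Coxeter group.
\begin{enumerate}[(i)]
\item The map $I\mapsto\RR(I)$ is a bijection from the facets of $\SC(c\,w(c),w)$ to the $c$-clusters whose negative roots lie in $-\inv(w)$.
\item For $\psi=(\Phi,c\,w(c),w,I)$ and $U\subseteq\RR(I)$, the element $w_U$ of $\psi|\Phi_U$ is $c_U$-sortable, and the word of $\psi|\Phi_U$ is $c_U\,w_U(c_U)$ up to commutations.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sortable}
The sortable tuples span a sub-Hopf algebra $\mathcal S$ of $\X$, and $\psi\mapsto(\Phi,c,\RR(I))$ defines a Hopf morphism $\rho\colon\mathcal S\to\Cl^\infty$. The composite $\rho\theta$ maps $\Cl$ isomorphically onto the span of the triples of finite type.
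\end{corollary}

\begin{proof}
By (i), $\RR(I)$ is a basis that generates $\Phi$. Thus $\theta(\psi)=\psi$ and $\psi[U]=\psi|\Phi_U$. Products of sortable tuples are sortable up to commutations, and restrictions are sortable by (ii). The element $c$ is read off from the first occurrences of the letters, so $\rho$ is well defined, and it is a morphism by (ii). Finally, $\Cl$ is a sub-Hopf algebra of $\Y$ \cite[Theorem~5.2]{BC}, and (i) with $w=w_\circ$ shows that $\rho\theta$ is a bijection on bases.
\end{proof}

\begin{remark}
Subword complexes cannot reach all $c$-clusters. The set $-\Pi$ is always a $c$-cluster. It is a root configuration only if $\Pi\subseteq\inv(\pi)$ for some $\pi$, which forces $W$ to be finite.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:sortable}}
We use the recursion of Reading and Speyer~\cite{RS}, which plays the role of the rotation in \cite[Section~5.4]{BC}. Let $[x]$ be the coefficient of $\alpha$ in $x\in V$, so that $E_c(\alpha,x)=[x]=E_{\tilde c}(x,\alpha)$.

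\begin{lemma}\label{lem:recursion}
\begin{enumerate}[(a)]
\item The $c$-clusters containing $\alpha$ are the sets $\{\alpha\}\cup T'$, where $T'$ is a $c'$-cluster of $\Phi'$.
\item A $c$-cluster whose negative roots lie in $\Phi'$ contains $\alpha$.
\item The map $T\mapsto sT$ is a bijection from the $\tilde c$-clusters without $-\alpha$ to the $c$-clusters without $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:Euler}, a root $x$ listed after $\alpha$ has $[x]=0$. A root $x$ listed before $\alpha$ is positive, and $0\le[x]=(\alpha,x)\le0$. So $\alpha$ can be moved to the front, and the other roots lie in $\Phi'$. The converse holds because $(\alpha,x)\le0$ for $x\in\Phi'^+$.

(b) Let $T^+$ and $T^-$ be the sets of positive and negative roots of the cluster. Since $E_c$ is nondegenerate, \eqref{eq:Euler} shows that $T^+$ spans $\{x:E_c(x,T^-)=0\}$. This space contains $\alpha$, so $\alpha=\sum_{\beta\in T^+}a_\beta\beta$. For $\gamma\in T^+$,
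\[
0\le[\gamma]=a_\gamma+\sum_{\beta\in T^+\text{ after }\gamma}a_\beta(\beta,\gamma).
\]
By descending induction, all $a_\gamma\ge0$. As $\alpha$ is simple, it belongs to $T^+$.

(c) The reflection $s$ sends $\tilde c$-sequences to $c$-sequences and changes only the signs of $\pm\alpha$. Let $T$ be a $\tilde c$-cluster containing $\alpha$. A root $x$ listed after $\alpha$ has $(\alpha,x)=[x]$. If $x$ is positive, this product must vanish, so $\alpha$ can be listed last among the positive roots. If $x$ is negative, then $(s\alpha,sx)=[x]\le0$. Hence $sT$ is a $c$-cluster. The inverse direction follows by symmetry, since negation exchanges $c$-clusters and $c^{-1}$-clusters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sortable}]
We use induction on the length of $Q=c\,w(c)$, the empty word being trivial.

(i) Restrict the facet $[n]$ to $\Phi'$. We obtain $c'$ followed by a reduced word for an element $w'$ with $\inv(w')=\inv(w)\cap\Phi'$. Put $\omega_c(x,y)=E_c(x,y)-E_c(y,x)$. By \cite[Proposition~3.11]{RS}, a reduced word with inversions $\gamma_1,\gamma_2,\dots$ is the sorting word of a $c$-sortable element, up to commutations, exactly when $\omega_c(\gamma_i,\gamma_j)\ge0$ for $i<j$, with strict inequality for non-orthogonal pairs. This condition passes to $\Phi'$. So $w'$ is $c'$-sortable and the restricted word is $c'\,w'(c')$ up to commutations.

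Theorem~\ref{thm:restrict}, applied after deleting position $1$, identifies the facets containing $1$ with the facets of $\SC(c'\,w'(c'),w')$. By induction and Lemma~\ref{lem:recursion}(a), they correspond to those clusters in (i) that contain $\alpha$. If $w\in W'$, then every facet contains $1$, and Lemma~\ref{lem:recursion}(b) finishes the proof. Otherwise $Q=s\cdot\tilde c\,\tilde w(\tilde c)$. The facets without $1$ are then the facets of $\SC(\tilde c\,\tilde w(\tilde c),\tilde w)$, with all roots multiplied by $s$. Since $\inv(w)=\{\alpha\}\sqcup s\inv(\tilde w)$, we conclude by induction and Lemma~\ref{lem:recursion}(c).

(ii) If $\alpha\in\Phi_U$, then $\alpha\in\Pi_U$, and $E_{c_U}(\alpha,x)=[x]\ge0$ for all $x\in\Pi_U$. In this situation $s$ is therefore an initial letter of $c_U$, and we write $c_U=sc''$. There are four cases.

\emph{Case $1\notin I$.} Apply induction to the corresponding facet of $\SC(\tilde c\,\tilde w(\tilde c),\tilde w)$ and the subset $sU$, whose Coxeter element is $sc_Us$. If $\alpha\notin\Phi_U$, then $s$ is an isomorphism between the two restricted tuples. If $\alpha\in\Phi_U$, then $\Phi_{sU}=\Phi_U$, and our restricted word is $s\cdot c''s\,v(c''s)$ with $v$ being $c''s$-sortable. The first letter is unmarked, so $w_U=sv$ is longer than $v$. Hence $w_U$ is $c_U$-sortable and the word is $c_U\,w_U(c_U)$.

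\emph{Case $1\in I$, $\alpha\notin U$.} Here $U\subseteq\Phi'$, and we apply induction to $\psi|\Phi'$.

\emph{Case $1\in I$, $\alpha\in U$, $w\notin W'$.} Since $\alpha\in\inv(w)$, position $1$ can be flipped. The roots at the corresponding positions of the new facet still generate $\Phi_U$. By Theorem~\ref{thm:restrict}, the restricted word and element do not change, so we are in the first case.

\emph{Case $1\in I$, $\alpha\in U$, $w\in W'$.} Put $U'=U\smallsetminus\{\alpha\}$. Lemma~\ref{lem:recursion}(a), applied in $\Phi_U$, gives $\Pi_{U'}=\Pi_U\smallsetminus\{\alpha\}$ and $c_{U'}=c''$. In particular $\Phi_U\cap\Phi'=\Phi_{U'}$. All entries of the root list but the first lie in $\Phi'$. By the second case, the restricted word is $s\,c''\,w_{U'}(c'')=c_U\,w_{U'}(c_U)$.
\end{proof}

\subsection{Arbitrary seeds}
Let $A$ and $T$ be any two seeds of a skew-symmetrizable cluster algebra without coefficients. We identify seeds with their clusters and take $\mathbf c$-vectors with respect to $A$. Each $\mathbf c$-vector $\mathbf c_k$ is nonnegative or nonpositive~\cite{GHKK}. If $\varepsilon$ is its sign, mutation at $k$ acts by
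\begin{equation}\label{eq:mutation}
\mathbf c_k\mapsto-\mathbf c_k,\qquad\mathbf c_j\mapsto\mathbf c_j+\max(\varepsilon b_{kj},0)\,\mathbf c_k\quad(j\ne k).
\end{equation}
For $U\subseteq T$, there is a unique seed containing $T\smallsetminus U$ whose remaining $\mathbf c$-vectors are nonnegative, the \emph{Bongartz completion}~\cite{CGY}. It is reached from $T$ by mutations that fix $T\smallsetminus U$ \cite[Theorem~10]{CL}. Setting the variables of $T\smallsetminus U$ equal to $1$ turns it into a seed $A_U$ of the cluster algebra determined by $U$ and its exchange submatrix.

\begin{theorem}\label{thm:seeds}
The isomorphism classes of pairs $(A,T)$ form a graphical family, with restrictions $(A_U,U)$, with disjoint union as product, and with the graph of the exchange matrix of $T$. They therefore span a Hopf algebra to which Theorem~\ref{thm:prim} and Corollary~\ref{cor:graph} apply. The pairs with $A$ acyclic span a sub-Hopf algebra, on which the restriction agrees with that of Theorem~\ref{thm:clusters}.
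\end{theorem}

\begin{proof}
Let $L$ be the linear map sending the unit vectors indexed by $A_U$ to the corresponding $\mathbf c$-vectors of the completion. Since these are nonnegative and nonzero, $L$ preserves the signs of $\mathbf c$-vectors. By induction with~\eqref{eq:mutation}, along any mutations that fix $T\smallsetminus U$, the map $L$ sends the $\mathbf c$-vectors with respect to $A_U$ to those with respect to $A$. So for $U'\subseteq U$, a sequence of mutations producing $(A_U)_{U'}$ also produces $A_{U'}$. Together with $A_T=A$, this is (F1). Axioms (F2) and (F3) hold because mutations and $\mathbf c$-vectors of a block diagonal matrix are computed block by block.

Let $A$ be acyclic. Then a mutation fixes each $\mathbf c$-vector or reflects it in the mutated one, and the exchange matrix of a seed is, up to rescaling, the matrix of $\omega_c$ on its $\mathbf c$-vectors~\cite{ST}. So the $\mathbf c$-vectors indexed by $A_U$ generate $\Phi_U$, and they form a $c_U$-cluster without negative roots. By Lemma~\ref{lem:recursion}(a), (b) and induction on the rank, this cluster is $\Pi_U$. Hence $A_U$ is the acyclic seed of $c_U$.
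\end{proof}

\appendix
\section{Subsequences of a $c$-sequence}\label{app}

We prove Theorem~\ref{thm:prefix}, for which we claim no novelty. The proof combines the standard mutation of exceptional sequences with unfolding over fusion rings, as in~\cite{He}. We take all roots in a sequence to be positive, and write $\hgt$ for the sum of the coordinates in $\Pi$. Reversing sequences replaces $c$ by $c^{-1}$. Subsequences of $c$-sequences are closed under Hurwitz moves, since the other entries can first be moved aside.

\subsection{A ring}
Let $u_0=1$, $u_1=x$ and $u_{k+1}=xu_k-u_{k-1}$. For $i<j$, let $\Lambda_{ij}=\Z[x]/(u_{m-1})$ if $-(\alpha_i,\alpha_j)=2\cos(\pi/m)$, with basis $u_0,\dots,u_{m-2}$. Otherwise let $\Lambda_{ij}=\Z[x]$, with basis all $u_k$. Put $\Lambda=\bigotimes\Lambda_{ij}$, with generators $x_{ij}$ and product basis $\mathcal B$. Let $\Lambda_+$ consist of the nonnegative combinations of $\mathcal B$, and let $\tau$ extract the coefficient of $1$. By the Clebsch--Gordan rules, $\Lambda_+$ is closed under products and $\tau(ab)=\delta_{ab}$ for $a,b\in\mathcal B$.

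The homomorphism $d\colon\Lambda\to\R$ with $d(x_{ij})=-(\alpha_i,\alpha_j)$ is at least $1$ on $\mathcal B$, and $d(u_k)\ge k+1$ in the factors $\Z[x]$. So $d(\Lambda_+)$ has finitely many elements below any bound. Moreover $d(\Lambda_+)\subseteq\Omega$. Indeed, if $h\in\Lambda_+$ and $d(h)<2$, then $h$ lies in the product of the factors of finite rank. There the symmetric nonnegative integer matrix $(\tau(abh))$ has the positive eigenvector $(d(a))$ with eigenvalue $d(h)$. So $d(h)$ is its norm, and Kronecker's theorem \cite[Section~1.1]{GHJ} gives $d(h)=2\cos(\pi/m)$ for some $m$.

\subsection{Lifting to a quiver}
Consider the locally finite quiver on $[n]\times\mathcal B$ with $\tau(abx_{ij})$ arrows from $(i,a)$ to $(j,b)$ for $i<j$. Its finite dimensional complex representations form a hereditary category, with dimension vectors in $\Lambda_+^n$. The symmetrized Euler form is $\tau(\langle\,,\rangle)$, where $\langle\,,\rangle$ is the symmetric $\Lambda$-bilinear form with diagonal entries $2$ and other entries $-x_{ij}$.

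A \emph{lift} of a $c$-sequence $(\beta_i)$ consists of vectors $\hat\beta_i\in\Lambda_+^n$ with $d(\hat\beta_i)=\beta_i$, and representations $X_i^a$ of dimension vector $a\hat\beta_i$ for $a\in\mathcal B$. We require that $\Ext^\bullet(X_j^b,X_i^a)=0$ for $j\ge i$, except that $\Ext^\bullet(X_i^a,X_i^a)=\mathbb C\cdot\id$. The simple representations lift $(\alpha_i)$.

Given a lift and $i<l$, put $h=\langle\hat\beta_i,\hat\beta_l\rangle$. In the derived category, let $C^a$ be the cone of the canonical map
\[
X_i^a\longrightarrow N_0\oplus N_1[1],\qquad N_k=\bigoplus_b\Ext^k(X_i^a,X_l^b)^*\otimes X_l^b .
\]
The sums are finite, since each vertex lies in the support of only finitely many $X_l^b$. The class of $C^a$ is $a(h\hat\beta_l-\hat\beta_i)$. The long exact sequences give first $\Ext^\bullet(C^a,X_l^b)=0$, and then $\Ext^\bullet(C^a,C^{b})\cong\Ext^\bullet(X_i^a,X_i^{b})$. So $C^a$ is indecomposable, and its cohomology lies in a single degree. This degree is $0$ if $s_{\beta_l}\beta_i$ is negative, and $-1$ otherwise. For $l=i+1$, these cohomologies lift the result of the Hurwitz move. The inverse move is dual. Hence every $c$-sequence has a lift, and the heights of its roots lie in $d(\Lambda_+)$.

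Suppose that $s_{\beta_l}\beta_i$ is negative, and take $a=1$. Then $N_1=0$ and $X_i^1$ embeds in $N_0$. The first fact gives $h\in\Lambda_+$. For $i<j<l$, the second shows that $\Ext^1(X_i^1,X_j^b)$ is a quotient of $\Ext^1(N_0,X_j^b)=0$, so $\langle\hat\beta_i,\hat\beta_j\rangle\in\Lambda_+$. We have proved that
\begin{equation}\label{eq:key}
s_{\beta_l}\beta_i\in\Phi^-\quad\Longrightarrow\quad(\beta_i,\beta_l)\in\Omega\ \text{ and }\ (\beta_i,\beta_j)\ge0\text{ for }i<j<l .
\end{equation}

\subsection{Descent}
We first show that $h=|(\beta_i,\beta_l)|$ always lies in $\Omega$. Assume $h\ne0$. Define positive roots by $\rho_0=\beta_i$, $\rho_1=\beta_l$ and $\rho_{k+1}=\pm s_{\rho_k}\rho_{k-1}$. Each pair $(\rho_{k-1},\rho_k)$ is a subsequence of a $c$-sequence and has product $\pm h$. If the sign in the recursion is ever negative, \eqref{eq:key} applies. Otherwise the products alternate in sign. The heights then increase along one parity of $k$, and drop by at least a fixed amount at each step along the other. This is impossible.

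Now choose a sequence of least total height in the Hurwitz orbit of $U$. It suffices to show that its pairwise products are nonpositive, for then they lie in $-\Omega$ and the sequence is $\Pi_U$. Suppose that $h=(\beta_i,\beta_l)>0$ with $l-i>0$ minimal. By reversal we may assume $\hgt\beta_i\le\hgt\beta_l$. Since $h\ge1$, the root $s_{\beta_l}\beta_i$ is negative. By~\eqref{eq:key} and the minimality of $l-i$, the root $\beta_i$ is orthogonal to the roots in between. So Hurwitz moves replace $\beta_l$ by $\pm s_{\beta_i}\beta_l$ and keep the other roots.

Minimality of the height now forces $h\hgt\beta_i-\hgt\beta_l\ge\hgt\beta_l$, and in particular $h\ge2$. Define $\nu_k$ for $k\in\Z$ by $\nu_0=\beta_i$, $\nu_1=\beta_l$ and $\nu_{k+1}+\nu_{k-1}=h\nu_k$. These are distinct roots, and their heights weakly increase in both directions from $k=0$. So they are all positive. But $s_{\beta_i}\nu_k=-\nu_{-k}$, which gives $s_{\beta_i}$ infinitely many inversions. This contradiction proves Theorem~\ref{thm:prefix}.\qed

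\end{document}
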